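\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\title[Operators of critical {\sf GJMS} type as residue densities]
{Operators of critical {\sf GJMS} type as Wodzicki residue densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Na}{\nabla}
\newcommand{\s}{\sigma}
\newcommand{\del}{\partial}

\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\lot}{lot}
\DeclareMathOperator{\Wres}{Wres}
\DeclareMathOperator{\wres}{wres}

\begin{document}

\begin{abstract}
Ugalde showed that Connes' Fredholm module $(\cH,F)$ on a closed conformal manifold of even
dimension $n$ determines a differential operator $P_n$ with the formal properties of the critical
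{\sf GJMS} operator. We give a short proof of this theorem, based on the observation that $P_n(h)$
is twice the Wodzicki residue density of $FhF$. The same formula shows that the leading term of
$P_n$ is $4(-\Delta)^{n/2}$.
\par
\noindent Math.Subj.Clas.: 53A30, 58J42. Keywords: Wodzicki's residue, GJMS operators.
\end{abstract}

\maketitle

\section{Introduction}

A closed conformal manifold $M$ of even dimension $n$ carries a canonical Fredholm module
$(\cH,F)$, in which $F$ is a pseudo-differential involution on forms of middle degree
\cite{CST,Con}. The Wodzicki residue then defines a bilinear functional $B_n$ by
\begin{equation}
\label{defB}
\Wres(f_0[F,f][F,h])=\int_M f_0\,B_n(f,h)\,dv,\qquad f_0,f,h\in C^\infty(M).
\end{equation}
Connes \cite{Con} computed $B_4$ and recovered the Paneitz operator from it.

The higher dimensional analogue of the Paneitz operator is the critical {\sf GJMS} operator
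\cite{GJMS}, a conformally invariant operator with leading term $\Delta^{n/2}$. Ugalde proved that
$B_n$ produces an operator of this type in every even dimension. Our purpose is to give a simpler
proof of his result, in which $\lot$ stands for terms of lower order.

\begin{theorem}[{\cite[Theorem~1.2]{U}}]
\label{main}
Let $M$ be a closed conformal manifold of even dimension $n$. The relation
\begin{equation}
\label{defP}
\int_M B_n(f,h)\,dv=\int_M fP_n(h)\,dv,\qquad f,h\in C^\infty(M),
\end{equation}
determines a differential operator $P_n$, which has these properties.
\begin{itemize}
\item[i.] It is formally selfadjoint.
\item[ii.] If $\widehat g=e^{2\eta}g$, then $\widehat{P_n}=e^{-n\eta}P_n$.
\item[iii.] It is a universal polynomial in the connection $\Na$ and the curvature $R$, with
coefficients rational in $n$.
\item[iv.] $P_n=c_n\Delta^{n/2}+\lot$, where $c_n$ depends only on $n$.
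\item[v.] $P_n=\delta S_nd$ for a differential operator $S_n$ on $1$-forms, which can be taken of
either form $c_n\Delta^{n/2-1}+\lot$ or $c_n(d\delta)^{n/2-1}+\lot$.
\item[vi.] $P_n(fh)-fP_n(h)-hP_n(f)=-2B_n(f,h)$.
\end{itemize}
\end{theorem}

Each dimension has its own operator and its own monomials, so (iii) means, as in \cite{U}, that the
coefficients are rational numbers determined by $n$ alone.

The proof in \cite{U}, which rests on \cite{U1} (see also the review \cite{U2}), reaches $P_n$
through a study of $B_n$. It expands the symbol of $[F,f][F,h]$, establishes the symmetry, conformal
invariance and universality of $B_n$, filters its monomials by their degree in the curvature, and
integrates each type of monomial by parts. We start instead from a formula for the operator itself:
\begin{equation}
\label{key}
P_n(h)\,dv=2\wres(FhF).
\end{equation}
A few lines of algebra prove \eqref{key} together with (i), (ii) and (vi). Properties (iii) and (iv)
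are read off the symbol of $FhF$, and (v) is a formal consequence of (i), (iv) and $P_n(1)=0$.
We need no symbol of a commutator, no filtration and no division into cases, and the properties of
$B_n$ become corollaries. The formula also gives $c_n=4(-1)^{n/2}$. In \cite{U} this constant is
evaluated only for $n=4,6$, and it is not shown to be nonzero in general.

Several ingredients are borrowed. Expanding the commutators under $\Wres$ is how the symmetry of
$B_n$ and property (vi) are proved in \cite{U1,U}. The recursion for the symbol of $F$ comes from
\cite{U}. The passage from symbols to curvature is the classical one of \cite{ABP,Gil}, applied to
residue densities in \cite{U,Pon}. The trace used to evaluate $c_n$ was considered in \cite{Con} and
computed in all dimensions, by another method, in \cite{U1}. We have not found \eqref{key} or the
general value of $c_n$ in the literature.

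Section~\ref{notations} states the standard facts we use. Section~\ref{bilinear} proves \eqref{key},
and Section~\ref{symbol} examines the symbol of $FhF$. Section~\ref{final} proves
Theorem~\ref{main} and then computes $c_n$. No result of \cite{U1,U,U2} is assumed.

\section{Notations and conventions}
\label{notations}

We put $n=2m$ and fix a metric $g$ in the conformal class, with Riemannian density $dv$,
codifferential $\delta$ and Laplacian $\Delta=d\delta+\delta d$. Functions act on forms by
multiplication, and repeated tensor indices are summed. A tensor or operator is \emph{natural} if
it is a linear combination of contractions of products of $g$, $g^{-1}$, $\Na$ and $R$, given by a
formula that depends only on $n$.

\subsection{Symbols and the residue}
In a chart, a classical pseudo-differential operator $A$ has a symbol $\s(A)\sim\sum_k\s_k(A)$, with
$\s_k(A)$ homogeneous of degree $k$ in $\xi$. With $D_i=-\sqrt{-1}\,\del/\del x^i$, symbols compose by
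\begin{equation}
\label{product}
\s(AB)\sim\sum_{r\ge0}\frac1{r!}\,\del_\xi^r\s(A)\cdot D^r\s(B),
\end{equation}
where $\del_\xi^ra\cdot D^rb=(\del_{\xi_{i_1}}\cdots\del_{\xi_{i_r}}a)(D_{i_1}\cdots D_{i_r}b)$; see
\cite{Gil}. Let $d\xi$ be the rotation invariant probability measure on the unit sphere
$S^{n-1}\subset\mathbb{R}^n$. Wodzicki's theorem \cite{Wo,FGLS} says that the density
$$
\wres(A)=\Bigl(\int_{S^{n-1}}\tr\s_{-n}(A)(x,\xi)\,d\xi\Bigr)|dx|
$$
is independent of the chart and local frame, and that $\Wres(A)=\int_M\wres(A)$ satisfies
$\Wres(AB)=\Wres(BA)$. The definition involves no metric on $M$, and clearly $\wres(fA)=f\wres(A)$.

\subsection{The operator $F$}
Let $\cD$ be the orthogonal projection of $L^2(M,\Lambda^m_{\mathbb C}T^*M)$ onto the closure of the
exact forms. By Hodge theory $\cD=d\delta G$, where $G$ is the Green operator of $\Delta$. Thus
$\cD$ is classical of order $0$ and $\Delta\cD=d\delta$. Connes' operator differs from $2\cD-1$ only
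on finite dimensional spaces of harmonic forms. This affects no symbol, so we take $F=2\cD-1$. Then
\begin{equation}
\label{F}
F^2=1,\qquad \Delta F=d\delta-\delta d.
\end{equation}
Replacing $g$ by $e^{2\eta}g$ multiplies the pointwise inner product of $m$-forms by $e^{-n\eta}$ and
$dv$ by $e^{n\eta}$. The $L^2$ inner product and the space of exact forms are unchanged, and
therefore so is $F$.

\subsection{Normal coordinates}
\label{normal}
At the origin of normal coordinates, $(g_{ij})$ is the identity matrix, and each array
$\del_{k_1}\cdots\del_{k_r}g_{ij}$ is a natural tensor with rational coefficients. This is
classical, and the coefficients are given explicitly in \cite{MSV}. At the same point
$\del_{k_1}\cdots\del_{k_r}h$ is the symmetrization of $\Na^rh$, as one sees by differentiating $h$
along radial geodesics. Finally, the odd moments of $d\xi$ vanish, and the even ones are
\begin{equation}
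\label{moments}
\int_{S^{n-1}}\xi_{i_1}\cdots\xi_{i_{2k}}\,d\xi
=\frac{1}{n(n+2)\cdots(n+2k-2)}\sum_{\pi}\prod_{\{a,b\}\in\pi}g_{i_ai_b},
\end{equation}
where $\pi$ runs over the pairings of $\{1,\dots,2k\}$ and $g$ is taken at the origin.

\section{The bilinear functional and the residue of $FhF$}
\label{bilinear}

Define a linear map $P$ on $C^\infty(M)$ by $P(h)\,dv=2\wres(FhF)$.

\begin{lemma}
\label{algebra}
We have $P(1)=0$ and, for all $f,h\in C^\infty(M)$,
\begin{gather}
\int_M fP(h)\,dv=\int_M hP(f)\,dv,\label{sym}\\
2B_n(f,h)=fP(h)+hP(f)-P(fh).\label{leib}
\end{gather}
Moreover, $P$ is the unique operator $P_n$ satisfying \eqref{defP}.
\end{lemma}

\begin{proof}
Multiplication operators have zero residue density, so $F^2=1$ gives $P(1)=0$. Equation \eqref{sym}
is the trace identity $\Wres(fF\,hF)=\Wres(hF\,fF)$. Next,
$$
f_0[F,f][F,h]=f_0f\,FhF+f_0\,FfF\,h-f_0\,FfhF-f_0fh .
$$
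Apply $2\Wres$, and in the second term move $h$ to the front by the trace property. The result is
$$
2\int_M f_0B_n(f,h)\,dv=\int_M f_0\bigl(fP(h)+hP(f)-P(fh)\bigr)\,dv
$$
for every $f_0$, which is \eqref{leib}. Now take $f_0=1$. By \eqref{sym}, the first two terms on the
right have the same integral, and $\int_MP(fh)\,dv=\int_M fh\,P(1)\,dv=0$. So $P$ satisfies
\eqref{defP}. That relation has at most one solution, because $f$ is arbitrary.
\end{proof}

\section{The symbol of $FhF$}
\label{symbol}

Take normal coordinates centered at $x\in M$, use the coordinate frame for forms, and write
$\s_{-j}=\s_{-j}(F)$. Since $\s(hF)=h\,\s(F)$, Lemma~\ref{algebra} and \eqref{product} give
\begin{equation}
\label{local}
P_n(h)(x)=\sum_{r+j+k=n}\frac2{r!}\int_{S^{n-1}}
\tr\bigl(\del_\xi^r\s_{-j}\cdot D^r(h\,\s_{-k})\bigr)(x,\xi)\,d\xi .
\end{equation}

\begin{lemma}
\label{natural}
$P_n$ is a natural differential operator of order at most $n$, with rational coefficients.
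\end{lemma}

\begin{proof}
Regard forms as skew arrays, and linear maps between them as arrays skew in their upper and in their
lower indices. Products and traces of such maps are then contractions. Put $|\xi|^2=g^{ij}\xi_i\xi_j$.
Call an array of functions on the chart, depending also on $\xi\neq0$, \emph{admissible} if it is
obtained from the Kronecker delta and
$$
g^{ij},\qquad D_{k_1}\cdots D_{k_s}g_{ij}\quad(s\ge0),\qquad \xi_i,\qquad |\xi|^{-2}
$$
by products, contractions, permutations of indices and rational linear combinations, according to a
formula depending only on $n$. Both $\del_{\xi_k}$ and $D_k$ preserve admissibility, by the chain
rule and $D_kg^{ij}=-g^{ia}g^{jb}D_kg_{ab}$.

Write $d\omega$ and $(\delta\omega)_{i_2\dots i_p}=-g^{ab}\Na_a\omega_{bi_2\dots i_p}$ in
coordinates, expanding the Christoffel symbols. Each term contains exactly one derivative
$\del_k=\sqrt{-1}\,D_k$, applied to $\omega$ or to $g$. Hence the homogeneous components of $\s(d)$ and
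$\s(\delta)$ are $\sqrt{-1}$ times admissible arrays. By \eqref{product}, those of $\s(d\delta)$ and
$\s(\delta d)$ are admissible. As $\s_2(\Delta)=|\xi|^2$, the part of degree $2-j$ of
$\Delta F=d\delta-\delta d$ reads
\begin{equation}
\label{rec}
|\xi|^2\s_{-j}=\s_{2-j}(d\delta-\delta d)
-\sum_{\substack{r+l+k=j\\ k<j}}\frac1{r!}\,\del_\xi^r\s_{2-l}(\Delta)\cdot D^r\s_{-k}.
\end{equation}
By induction, every $\s_{-j}$ is admissible.

The integrand in \eqref{local} is thus a sum of admissible arrays, each completely contracted with
some $D^sh$, $s\le n$. At $x$ we have $|\xi|=1$ on $S^{n-1}$, so \eqref{moments} eliminates $\xi$.
What remains is a universal rational combination of complete contractions of $g^{-1}$ and of
$D$-derivatives of $g$ and $h$. In such a contraction all indices are paired, while $g$ and $g^{-1}$
carry two each. The number of $D$'s is therefore even, and we may replace $D$ by $\del$ at the cost
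of a sign. Substituting the expressions of \S\ref{normal} for the partial derivatives of $g$ and $h$
proves the lemma.
\end{proof}

\section{$P_n$ and its leading term}
\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{algebra} and~\ref{natural}, relation \eqref{defP} determines a differential operator
$P_n$, which is given by \eqref{key} and satisfies (iii). Its coefficients are real, so (i) is
\eqref{sym}. Property (vi) is \eqref{leib}. Since $F$ depends only on the conformal class, so does
the density $P_n(h)\,dv$, and (ii) follows from $\widehat{dv}=e^{n\eta}dv$.

For (iv), note that $n$ derivatives fall on $h$ in \eqref{local} only when $r=n$ and $j=k=0$. The
symbol of order $n$ of $P_n$ at $x$ is therefore the homogeneous polynomial
\begin{equation}
\label{principal}
p(u)=\frac2{n!}\,\frac{d^n}{dt^n}\Big|_{t=0}\int_{S^{n-1}}
\tr\bigl(\s_0(\xi+tu)\,\s_0(\xi)\bigr)\,d\xi,\qquad u\in\mathbb{R}^n.
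\end{equation}
By \eqref{rec}, $\s_0(\xi)=|\xi|^{-2}(\varepsilon_\xi\iota_\xi-\iota_\xi\varepsilon_\xi)$, where
$\varepsilon$ and $\iota$ are exterior and interior multiplication. At $x$ this is a fixed
$O(n)$-equivariant function on $\mathbb{R}^n\setminus\{0\}$. Hence $p$ is $O(n)$-invariant and depends
only on $n$. It follows that $p(u)=c_n|u|^n$, which is (iv).

For (v), let $T=P_n-c_n\Delta^m$. This operator is formally selfadjoint, annihilates constants and
has order less than $n$. Write $T=\sum_{k=1}^{n-1}T_k\cdot\Na^k$ with symmetric tensors $T_k$. In the
Leibniz expansion of $T(fh)$, the terms in which $f$ or $h$ is not differentiated add up to
$fT(h)+hT(f)$. So there are bundle maps $C_{ab}$, linear in the $T_k$, such that
$$
\tfrac12\bigl(fT(h)+hT(f)-T(fh)\bigr)=\sum_{a+b\le n-3}\langle\Na^adf,\,C_{ab}\Na^bdh\rangle
$$
for real $f,h$. As in Lemma~\ref{algebra}, the left side integrates to $\int_MfT(h)\,dv$. Hence
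$$
T=\delta S'd,\qquad S'=\sum_{a+b\le n-3}(\Na^a)^*\,C_{ab}\,\Na^b ,
$$
where $S'$ has order less than $n-2$ (and is zero if $n=2$). On functions,
$\Delta^m=\delta\Delta^{m-1}d=\delta(d\delta)^{m-1}d$. Thus both $S_n=c_n\Delta^{m-1}+S'$ and
$S_n=c_n(d\delta)^{m-1}+S'$ satisfy $P_n=\delta S_nd$.
\end{proof}

\begin{remark}
Symmetrizing covariant derivatives with the Ricci identity shows that the $T_k$ are natural, so
$S_n$ is natural too. Also, by (ii), (iii) and (vi), $B_n$ is a symmetric, natural, bilinear
differential functional with $\widehat{B_n}=e^{-n\eta}B_n$.
\end{remark}

The proof of the theorem is complete. We add the value of its constant, which shows that $P_n$ is
elliptic of order exactly $n$.

\begin{proposition}
\label{constant}
$c_n=4(-1)^{n/2}$.
\end{proposition}

\begin{proof}
The map $-\s_0(\xi)$ is induced on $\Lambda^m$ by the reflection in $\xi^\perp$. So
$\s_0(\zeta)\s_0(\xi)$ is induced by a plane rotation through $2\phi$, where $\phi$ is the angle between
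$\zeta$ and $\xi$. Its trace is the coefficient of $z^m$ in $(1+2z\cos2\phi+z^2)(1+z)^{n-2}$, namely
$$
2N\cos2\phi+\text{constant},\qquad N=\binom{n-2}{m-1}.
$$
Let $\xi$ and $u$ be unit vectors at angle $\theta$, and let $\zeta=\xi+tu$ with $|t|<1$. Then
$$
\cos2\phi=\operatorname{Re}\frac{1+te^{i\theta}}{1+te^{-i\theta}},
$$
and, $n$ being even, the coefficient of $t^n$ is $\cos n\theta-\cos(n-2)\theta$.

The mean over $S^{n-1}$ of an even function of $\theta$ is its mean over the circle with weight
$\sin^{n-2}\theta$, or equivalently with weight $(e^{i\theta}-e^{-i\theta})^{n-2}$. The Fourier
coefficients of the latter at the frequencies $0$, $\pm(n-2)$ and $\pm n$ are $(-1)^{m-1}N$, $1$ and
$0$. So $\cos n\theta-\cos(n-2)\theta$ has mean $(-1)^m/N$, and \eqref{principal} gives
$c_n=2\cdot2N\cdot(-1)^m/N$.
\end{proof}

\begin{remark}
The value $c_6=-4$ agrees with \cite{U}, whereas $c_4=2$ is reported there. A factor of two between
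two versions of the four dimensional trace is already noted in \cite{U}: $8\cos^2\phi-2$, which is
also what we obtain, and Connes' $4\cos^2\phi+\text{constant}$. In \eqref{principal} the first gives
$c_4=4$ and the second would give $2$.
\end{remark}

\begin{remark}
Where $g$ is flat, $\s(F)=\s_0(\xi)$ by \eqref{rec}, so \eqref{local} reduces to
$P_n=c_n\Delta^{n/2}$. The critical {\sf GJMS} operator equals $\Delta^{n/2}$ there and also obeys
(ii) \cite{GJMS}. On a locally conformally flat manifold, $P_n$ is therefore $4(-1)^{n/2}$ times that
operator. This identifies the constant in the last proposition of \cite{U}.
\end{remark}

\end{document}
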